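\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\L{{\mathbb L}}
\def\P{{\mathbb P}}
\def\Ql{{\Q_\ell}}
\def\M{{\mathcal M}}
\def\Mbar{\overline{\M}}
\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\t{{\mathfrak t}}
\def\u{{\mathfrak u}}
\def\sbar{\bar{\sigma}}
\def\bil#1#2{\langle #1,#2\rangle}
\def\Hcts{H_{\mathrm{cts}}}

\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Hain's Presentation of the Torelli Lie Algebra]
{A Short Proof of Hain's Presentation of the Torelli Lie Algebra}
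\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

The unipotent representations of a finitely generated group $\pi$ are
governed by a single pronilpotent Lie algebra $\g$ over $\Q$, its
{\it Malcev Lie algebra}. Homomorphisms from $\pi$ to a unipotent group
over a field of characteristic zero correspond to continuous
homomorphisms from $\g$ to the Lie algebra of that group. We write
$L^\bullet$ for the lower central series, and set
$$
\g(n) = L^n\g/L^{n+1}\g, \qquad \Gr\g = \bigoplus_{n\ge 1}\g(n).
$$
The graded Lie algebra $\Gr\g$ is a quotient of the free Lie algebra
$\L(H_1(\pi,\Q))$. In general it does not determine $\g$, and its
relations can have any degree.

Let $S$ be a closed oriented surface of genus $g$ and $\Gamma_g$ its
mapping class group. The Torelli group $T_g$ consists of the mapping
classes that act trivially on $H = H_1(S,\Q)$. It is trivial when
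$g\le 1$. When $g\ge 3$, Johnson showed that it is finitely generated and
that $H_1(T_g,\Q)$ is the $Sp_g$ module
$$
U = \Lambda^3 H/H = V(\lambda_3).
$$
Here $\lambda_1,\dots,\lambda_g$ are the fundamental weights, and
$V(\lambda)$ is the irreducible module with highest weight $\lambda$.
Each of $V(2\lambda_2)$ and $V(0)$ has multiplicity one in $\Lambda^2 U$.
Let $R_g$ be the sum of the other isotypical components. The purpose of
this paper is to give a short proof of Hain's description of the Malcev
Lie algebra $\t_g$ of $T_g$.

\begin{theorem}\label{main}
If $g\neq 2$, then $\t_g$ is isomorphic to $\prod_{n\ge 1}\t_g(n)$. If
$g\ge 3$, then the kernel of $\L(U)\to\Gr\t_g$ is generated by $R_g$ and
elements of degree $3$. If $g\ge 5$, then
$$
\Gr\t_g = \L(V(\lambda_3))/(R_g).
$$
\end{theorem}

This is Theorem~1.1 of \cite{hain:torelli}, where the last assertion is
proved for $g\ge 6$. We work over $\Q$; the real and complex forms follow
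by extension of scalars.

Hain's proof passes through the relative completion of $\Gamma_g$. He
compares its prounipotent radical with $\t_g$ using \cite{hain:comp} and
Borel's vanishing theorem, gives it the mixed Hodge structure constructed
in \cite{hain:derham}, and relates this to Saito's mixed Hodge structure
on the twisted cohomology of the moduli space $\M_g$. The degrees of the
relations are then bounded by Kabanov's purity theorem \cite{kabanov},
whose proof uses intersection homology. The quadratic relations are found
with the help of machine decompositions of representations. The sequel
\cite{hain:kahler} settles the cases $g=3,4,5$ by adding further
computations to the same foundations; in particular, it shows that the
presentation is quadratic in genus 4. Putman \cite{putman} gives a
detailed account of the quadratic relations for $g\ge 6$. He also
explains the theorem, due to Minahan--Putman and Kupers--Randal-Williams,
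that cup products span $H^2(T_g,\Q)$ when $g\ge 12$. In that range, this
can replace Kabanov's theorem.

None of these results is used below. We obtain the grading and the
presentation together, by constructing a homomorphism from $T_g$ to the
group that the presentation defines. The presentation can be written down
before anything has been computed. Set
$$
R = \ker\{\Lambda^2 U \to \t_g(2)\}, \qquad
Z = \{z\in\t_g(2) : [z,U] = 0 \text{ in } \t_g(3)\}.
$$
The degree 2 part of $\L(U)/(R)$ is $\t_g(2)$. By a {\it genus one
twist} we mean a left or right Dehn twist $\sigma$ about the boundary of
a one-holed torus in $S$. It has a class $\sbar\in\t_g(2)$, and the
homology of the torus is a plane $P_\sigma$ in $H$. For a subspace $H'$
of $H$, write $U(H')$ for the image of $\Lambda^3 H'$ in $U$.

\begin{theorem}\label{structure}
Suppose that $g\ge 3$. Let $\q$ be the quotient of $\L(U)/(R)$ by the
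cubic relations
\begin{equation}\label{cubic}
[Z,U] = 0, \qquad [\sbar,U(P_\sigma^\perp)] = 0,
\end{equation}
where $\sigma$ ranges over the genus one twists. Then $\Gr\t_g = \q$,
and $\t_g$ is isomorphic to the degree completion of $\q$.
\end{theorem}

Here is the idea. A general linear section of the Satake
compactification produces a surface $X$ whose fundamental group is the
level 3 subgroup of $\Gamma_g$, and which is the complement of a
{\it smooth} curve in a smooth projective surface. We lift the Johnson
homomorphism over $X$, one degree at a time. The obstruction in degree 2
vanishes because $\Gamma_g$ acts on $\t_g$. The obstruction in degree 3
is determined by its residue, and the residue is the second relation in
(\ref{cubic}). All later obstructions vanish because Frobenius fixes them
and does not have the eigenvalue 1. This is carried out in
Sections~\ref{johnson_sec}--\ref{lifting_sec}. In
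Sections~\ref{quadratic_sec} and \ref{presentation_sec} we check by hand
that $R=R_g$, and that (\ref{cubic}) is redundant when $g\ge 5$.

Apart from standard facts about moduli of curves and \'etale cohomology,
the proof has four inputs: Johnson's theorems, the Lefschetz hyperplane
theorem, Deligne's purity theorem for smooth projective curves and
surfaces, and the computation of $H^2(\Gamma_g,\Q)$. Each is stated where
it is needed. The argument does not construct the mixed Hodge structure
on $\t_g$, and we do not discuss surfaces with marked points.

Several ideas are borrowed. That the smallness of the boundary of the
Satake compactification should bound the relations is Kabanov's idea
\cite{kabanov}, and the use of this compactification to find complete
curves in $\M_g$ is classical. The control of Malcev Lie algebras by
weights goes back to Morgan \cite{morgan} and Deligne \cite{deligne}. The
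closest precedent for Section~\ref{lifting_sec} is the work of Pridham
\cite{pridham}, who uses Frobenius weights to lift representations along
graded unipotent extensions. The extension of the Johnson homomorphism to
$\Gamma_g$, and the use of $H^2(\Gamma_g,\Q)$ to produce a secondary
invariant, are due to Morita \cite{morita:ext,morita:casson}. Commuting
mapping classes are Hain's source of relations. He proposed the second
relation in (\ref{cubic}) in \cite[\S10]{hain:torelli} and analyzed it in
genus 3 in \cite{hain:kahler}.

\section{Review of the Johnson Homomorphism}
\label{johnson_sec}

In this section we fix notation and dispose of the first obstruction.
Since Theorem~\ref{main} is trivial when $g\le 1$, we assume from now on
that $g\ge 3$, and write $\Gamma$, $T$, $\t$ for $\Gamma_g$, $T_g$,
$\t_g$.

Let $a_i,b_i$ be the standard classes on the $i$th handle of $S$, with
$a_i\cdot b_i = 1$. Products in $\Lambda^\bullet H$ are written by
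juxtaposition. Set $\omega_i = a_ib_i$ and $\omega = \sum\omega_i$, so
that $U = \Lambda^3H/\omega H$. Let $G$ be the group of symplectic
similitudes of $H$. We say that an algebraic $G$ module has {\it degree}
$n$ if each scalar $t$ acts on it as $t^n$. Twisting by the inverse of
the multiplier makes $U$ a $G$ module of degree 1.

Let $\p$ be the Malcev Lie algebra of $\pi_1(S)$. A linear splitting
identifies the Lie algebra $\p/L^3\p$ with $H\oplus\Lambda^2H/\Q\omega$.
Hence
$$
\Out(\p/L^3\p) = E\rtimes G, \quad\text{where }
E = \Hom(H,\Lambda^2H/\Q\omega)/\ad H.
$$
The module $E$ has degree 1 and contains $U$. The outer action of $T$ on
$\p/L^3\p$ is the {\it Johnson homomorphism} $\tau : T\to E$.

\begin{theorem}[Johnson \cite{johnson:def,johnson:fg,johnson:h1}]
\label{johnson}
The group $T$ is finitely generated, and $\tau$ induces an isomorphism
$H_1(T,\Q)\cong U$. If $S'$ is a subsurface of $S$ with connected
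boundary and $T'$ is its Torelli group, then $\tau(T')$ spans
$U(H_1(S',\Q))$. If $S'$ has genus $\ge 3$, then Dehn twists about
separating curves in $S'$ vanish in $H_1(T',\Q)$. \qed
\end{theorem}

If $\sigma$ is a genus one twist, then $\tau(\sigma)\in U(P_\sigma)=0$.
So $\log\sigma$ lies in $L^2\t$, and $\sbar$ is its class in $\t(2)$. An
element of $T$ commutes with $\sigma$ exactly when it preserves the
twisting curve. The two sides of this curve have different genera, so
such an element is a product of elements of their Torelli groups.
Therefore
\begin{equation}\label{centralizer}
U(P_\sigma^\perp) = \text{span of }
\{\tau(\gamma) : \gamma\in T,\ \gamma\sigma = \sigma\gamma\}.
\end{equation}
It follows that the relations (\ref{cubic}) hold in $\Gr\t$, and we have
a surjection $\q\to\Gr\t$. The ideals of $\L(U)$ that define these two
Lie algebras are graded and $Sp_g(\Z)$ invariant. By Zariski density they
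are $G$ invariant, and so is $Z$.

Fix a $G$ invariant projection $E\to U$. The outer action of $\Gamma$
then gives a homomorphism
$$
\rho_1 : \Gamma\to U\rtimes G(\Q).
$$
Its first component is a cocycle $k:\Gamma\to U$ that extends $\tau$. The
cup product and the bracket give a class $[k,k]\in H^2(\Gamma,\t(2))$.

\begin{lemma}\label{square}
The image of $[k,k]$ in $H^2(\Gamma,\t(2)/Z)$ is zero.
\end{lemma}

\begin{proof}
Split the filtered vector space $\t/L^4\t$ as
$\t(1)\oplus\t(2)\oplus\t(3)$. Conjugation by $\gamma\in\Gamma$ acts on
it as $(1+A_\gamma+B_\gamma)\bar\gamma$, where $\bar\gamma$ is the graded
action, and $A_\gamma$ and $B_\gamma$ raise degree by 1 and 2. Since this
is an action,
$$
A_{\gamma\delta} = A_\gamma + \gamma A_\delta, \qquad
B_{\gamma\delta} = B_\gamma + \gamma B_\delta
+ A_\gamma\circ\gamma A_\delta .
$$
Thus $A$ is a cocycle and $A\cup A$ is a coboundary.

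The cocycles $A$ and $\ad k$ agree on $T$, so their difference comes from
$Sp_g(\Z)$. The central element $-1$ of this group acts as $-1$ on the
endomorphisms of degree 1, so the difference is a coboundary. By graded
commutativity of the cup product,
$$
\ad[k,k] = 2\,\ad k\cup\ad k = 2\,A\cup A = 0
\quad\text{in } H^2\big(\Gamma,\Hom(\t(1),\t(3))\big).
$$
Finally, $\ad:\t(2)/Z\to\Hom(\t(1),\t(3))$ is an injection of $Sp_g$
modules. It is therefore split, and injective on cohomology.
\end{proof}

\section{A Surface in the Moduli Space of Curves}
\label{surface_sec}

In this section we replace the moduli space by a surface that meets only
one kind of singular curve. We use the following form of the Lefschetz
theorem \cite[Part~II, \S\S1.1--1.2]{gm}.

\begin{theorem}[Goresky--MacPherson]\label{lefschetz}
Suppose that $M$ is a smooth connected complex variety of dimension $m$
and that $f:M\to\P^N$ is a morphism with finite fibers. If $\Lambda$ is a
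general linear subspace of codimension $m-d$, then
$\pi_i(f^{-1}\Lambda)\to\pi_i(M)$ is bijective when $i<d$ and surjective
when $i=d$. \qed
\end{theorem}

Let $\Mbar_g$ be the coarse moduli space of stable curves. The period map
extends to a morphism from $\Mbar_g$ to the Satake compactification of
the moduli space of principally polarized abelian varieties
\cite{namikawa}. After imbedding the latter in projective space, we
obtain a morphism
$$
f : \Mbar_g \to \P^N.
$$
Two stable curves have the same image exactly when their normalizations
have isomorphic polarized jacobians. By Torelli's theorem, $f$ is
injective on $\M_g$.

Let $\M'$ be the open subset of $\Mbar_g$ whose points are the smooth
curves and the one point unions of two smooth curves of genera $1$ and
$g-1$.

\begin{lemma}\label{dimension}
We have $\dim f(\M'-\M_g)\le 3g-5$ and $\dim f(\Mbar_g-\M')\le 3g-6$.
\end{lemma}

\begin{proof}
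Consider the stable curves of one topological type. Suppose that the
normalization has total genus $h\le g$, with $r$ components of genus
$\ge 2$ and $s$ of genus 1. Counting the moduli of these components, we
see that the image under $f$ has dimension at most $3h-3r-2s$. This gives
the first bound. If this number exceeds $3g-6\ge 3$, then
$3(g-h)+3r+2s<6$. The case $r=0$ cannot occur, for then the number is
$s\le 2$. So $r=1$, $h=g$ and $s\le 1$. As $h=g$, the dual graph is a
tree. By stability its rational vertices have valence $\ge 3$. It thus
has at most two leaves, and so no rational vertices. The curve therefore
lies in $\M'$.
\end{proof}

We recall some standard facts about level structures
\cite[Chapters~XI and XVI]{acg}. The curves in $\M'$ are of compact type,
and those with a symplectic level 3 structure have a smooth fine moduli
space $\M'[3]$, which is finite over $\M'$. The family over it is a
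universal deformation of each fiber. So the singular curves form a smooth
divisor $\Delta$, and the monodromy about $\Delta$ is a genus one twist.
The complement $\M_g[3]$ of $\Delta$ is connected. Its fundamental group
is the level 3 subgroup $\Gamma[3]$ of $\Gamma$, which contains $T$.

\begin{proposition}\label{surface}
There is a smooth projective surface $Y$ in $\M'[3]$ that meets $\Delta$
transversally in a smooth, possibly disconnected, curve $D$, and such
that $X=Y-D$ has the following properties.
\begin{enumerate}
\item $X$ is connected and $\pi_1(X)\to\Gamma[3]$ is an isomorphism.
\item $X$ contains a smooth connected projective curve $C$ for which
$\pi_1(C)\to\pi_1(X)$ is surjective.
\item The fundamental group of the normal circle bundle of each component
of $D$ maps into $T$, and the fiber maps to a genus one twist.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the inverse image in $\M'[3]$ of a general linear subspace
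$\Lambda$ of $\P^N$ of codimension $3g-5$. By (\ref{dimension}),
$\Lambda$ misses $f(\Mbar_g-\M')$. So $Y$ is finite over a closed subset
of $\Mbar_g$, and is projective. Bertini's theorem, applied to $\M'[3]$
and to $\Delta$, shows that $Y$ is a smooth surface transverse to
$\Delta$. Property (1) follows from (\ref{lefschetz}).

By (\ref{dimension}) again, the image of $D$ in $\Lambda$ is finite. A
general hyperplane of $\Lambda$ misses it, and so cuts out a smooth
projective curve $C$ in $X$. Property (2) follows from (\ref{lefschetz}).

Along a component of $D$, the polarized jacobian has constant isomorphism
class. Since a level 3 structure rigidifies it, the family of jacobians
is constant there. So the monodromy on $H$ is trivial on a tubular
neighbourhood of the component. Together with transversality, this gives
(3).
\end{proof}

\section{Frobenius Weights}
\label{weights_sec}

Fix a prime $\ell$ and a point $x$ of $C$, and identify the curve over
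$x$ with $S$. The varieties $Y$, $C$, $D$, the point $x$, and the family
of curves over $Y$ are all defined over a finitely generated subfield $K$
of $\C$. The \'etale fundamental group of $X_K$ is
$\Pi\rtimes\Gal(\overline K/K)$, where $\Pi$ is the profinite completion
of $\pi_1(X,x)=\Gamma[3]$.

Choose a finitely generated normal ring with fraction field $K$ in which
$\ell$ is invertible. After localizing it, we may assume that $Y$, $C$
and $D$ extend to smooth projective schemes over this ring, and that the
families of jacobians over them extend to polarized abelian schemes. Let
$F\in\Gal(\overline K/K)$ be a geometric Frobenius element at one of its
maximal ideals. Set
$$
W = \Pi\rtimes F^\Z ,
$$
where $F^\Z$ is discrete and infinite cyclic.

The family of smooth curves over $X_K$ gives a continuous outer action of
$W$ on the pro-$\ell$ completion of $\pi_1(S)$, which extends the
topological monodromy \cite[XIII]{sga1}. In particular, $W$ has an outer
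action on $(\p/L^3\p)\otimes\Ql$. Using the same projection $E\to U$ as
before, we obtain a continuous homomorphism
\begin{equation}\label{rho1}
\rho_1 : W\to (U\rtimes G)(\Ql)
\end{equation}
that agrees on $\Gamma[3]$ with the homomorphism $\rho_1$ of
Section~\ref{johnson_sec}.

A $G$ module $V$ over $\Ql$ now determines a local system on $X_K$. It
extends to $Y$, and to the models chosen above, because the family of
jacobians does. Since $D$ is smooth, there is an $F$ equivariant Gysin
sequence
\begin{equation}\label{gysin}
H^2(Y,V)\to H^2(X,V)\stackrel{\Res}{\longrightarrow} H^1(D,V)(-1).
\end{equation}
Here we identify \'etale cohomology over $\overline K$ with singular
cohomology. We need the following case of \cite[(3.3.6)]{deligne}.

\begin{theorem}[Deligne]\label{weil}
If $M$ is a smooth projective variety over $\mathbb F_q$ and $V$ is a
lisse $\Ql$ sheaf on $M$, pure of weight $w$, then the eigenvalues of
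geometric Frobenius on $H^i(M_{\overline{\mathbb F}_q},V)$ have weight
$i+w$. That is, they are algebraic numbers of absolute value
$q^{(i+w)/2}$. \qed
\end{theorem}

\begin{proposition}\label{weights}
Suppose that $V$ is a $G$ module over $\Ql$ of degree $n$.
\begin{enumerate}
\item If $n\ge 2$, then $F-1$ is invertible on $H^1(X,V)$.
\item If $n=3$, then an $F$ invariant class in $H^2(X,V)$ with residue
zero is zero.
\item If $n\ge 4$, then every $F$ invariant class in $H^2(X,V)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaf associated to $H$ is the rational Tate module of an abelian
scheme, and is pure of weight $-1$. The eigenvalues of an element of $G$
on $V$ are Laurent monomials of total degree $n$ in its eigenvalues on
$H$. So $V$ is pure of weight $-n$. By smooth and proper base change and
(\ref{weil}), the eigenvalues of $F$ on
$$
H^1(C,V),\qquad H^2(Y,V),\qquad H^1(D,V)(-1)
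$$
have weights $1-n$, $2-n$ and $3-n$, respectively. The eigenvalue 1 has
weight 0. The first assertion follows because $H^1(X,V)$ injects into
$H^1(C,V)$ by (\ref{surface}). The other two follow from (\ref{gysin}).
\end{proof}

\section{Lifting the Johnson Homomorphism}
\label{lifting_sec}

In this section we prove Theorem~\ref{structure}. The subspace $Z$ is
central in $\q$, so $\u = \q/Z$ is a graded Lie algebra. Its $n$th graded
piece $\u(n)$ is a $G$ module of degree $n$. Let $G_n$ be the group of
$\Ql$ points of
$$
\exp(\u/L^{n+1}\u)\rtimes G.
$$
The target of (\ref{rho1}) is $G_1$.

\begin{proposition}\label{lifting}
There are continuous homomorphisms $\rho_n:W\to G_n$, for $n\ge 2$, such
that $\rho_n$ lifts $\rho_{n-1}$.
\end{proposition}

\begin{proof}
Suppose that $\rho_{n-1}$ has been constructed. The group $G_n$ is an
extension of $G_{n-1}$ by $V=\u(n)\otimes\Ql$, on which it acts through
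$G$. This extension has a continuous set theoretic section, so its
pullback along $\rho_{n-1}$ has a class in $\Hcts^2(W,V)$. The natural
$F$ equivariant map
$$
\Hcts^i(\Pi,V)\to H^i(X,V)
$$
is bijective when $i=1$ and injective when $i=2$. (For finite
coefficients this follows from the Hochschild--Serre spectral sequence.
The groups are then finite, and one passes to the limit.) Thus
$\rho_{n-1}|_\Pi$ lifts to $G_n$ if and only if the image
$o\in H^2(X,V)$ of our class is zero. Since $o$ comes from $W$, it is $F$
invariant. We show that it vanishes.
\smallskip

\noindent{\it The case $n=2$.} By the Baker--Campbell--Hausdorff formula,
$o$ is the pullback of $\frac12[k,k]$. It vanishes by (\ref{square}).
\smallskip

\noindent{\it The case $n=3$.} By (\ref{weights}), it suffices to show
that $\Res o=0$. The local system $V$ is constant on each component of
$D$. The value of $\Res o$ on a loop in $D$ is, up to sign, the value of
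$o$ on the torus that lies over the loop in the normal circle bundle. By
(\ref{surface}), the two generating loops of this torus map to a genus
one twist $\sigma$ and an element $\gamma$ of $T$ that commutes with it.
The value of the extension class on the torus is the commutator of any
lifts to $G_3$ of $\rho_2(\sigma)$ and $\rho_2(\gamma)$.

The restriction of $\rho_2$ to $T$ comes from a Lie algebra homomorphism
that is the identity on $U$. On $\t(2)=[U,U]$, this homomorphism must
induce the projection to $\t(2)/Z$. So the logarithms of the two lifts
begin with $\sbar$ in degree 2 and $\tau(\gamma)$ in degree 1. Their
commutator is therefore $[\sbar,\tau(\gamma)]\in\u(3)$, which is zero by
(\ref{cubic}) and (\ref{centralizer}).
\smallskip

\noindent{\it The case $n\ge 4$.} Here $o=0$ by (\ref{weights}).
\smallskip

It remains to find a lift that extends from $\Pi$ to $W$. The continuous
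lifts $\rho$ of $\rho_{n-1}|_\Pi$, taken modulo conjugation by $V$, form
an affine space over $H^1(X,V)$. Choose $\tilde F\in G_n$ above
$\rho_{n-1}(F)$. Replacing $\rho$ by
$$
\gamma\mapsto \tilde F\rho(F^{-1}\gamma F)\tilde F^{-1}
$$
is an affine transformation of this space with linear part $F$. It has a
fixed point, as $F-1$ is invertible by (\ref{weights}). So there are a
lift $\rho$ and an element $v$ of $V$ such that
$\rho(\gamma) = (v\tilde F)\rho(F^{-1}\gamma F)(v\tilde F)^{-1}$ for all
$\gamma\in\Pi$. Define $\rho_n|_\Pi=\rho$ and $\rho_n(F)=v\tilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
We first work over $\Ql$, and denote degree completion by a hat. The
restrictions of the $\rho_n$ to $T$ give a homomorphism $\t\to\hat\u$
that is the identity on $U$. To restore $Z$, let $\h=U\oplus Z$ be the
quotient of $\q/L^3\q$ by a complement of $Z$ in $\t(2)$. Then $\hat\q$
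is the fibered product $\hat\u\times_U\h$. Any linear splitting
identifies the two step nilpotent Lie algebra $\t/L^3\t$ with
$\q/L^3\q$, and so gives a homomorphism $\t\to\h$. We thus obtain a
homomorphism
$$
\theta : \t\to\hat\q
$$
that is the identity on $U$. The composite
$$
\q\longrightarrow\Gr\t\stackrel{\Gr\theta}{\longrightarrow}\q
$$
is the identity, since $U$ generates $\q$. The first map is surjective,
so both are isomorphisms, and hence so is $\theta$. The first map is
defined over $\Q$, so $\Gr\t=\q$ over $\Q$.

Finally, we descend the grading of $\t$. The derivations of
$\t/L^{n+1}\t$ that induce the identity on $U$ are the solutions of a
system of linear equations over $\Q$. The grading provides a solution
over $\Ql$, so the rational solutions form a non-empty affine space of
finite dimension. In an inverse sequence of such spaces the images
stabilize, and so the limit is non-empty. Thus $\t$ has a continuous
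derivation, defined over $\Q$, that is the identity on $U$. It acts on
$\t(m)$ as multiplication by $m$, and its eigenspaces give a Lie algebra
isomorphism $\t\cong\prod\t(m)$.
\end{proof}

\section{Quadratic Relations}
\label{quadratic_sec}

Our next task is to identify $R$. From now on, modules are $Sp_g$
modules over $\Q$.

\begin{theorem}\label{quadratic}
Each of $V(2\lambda_2)$ and $V(0)$ occurs exactly once in $\Lambda^2U$,
and $\t(2)\cong V(2\lambda_2)\oplus V(0)$. Consequently, $R=R_g$.
\end{theorem}

We need some notation. For $u\in H$, let $\iota_u$ be the contraction of
$\Lambda^\bullet H$ with $\iota_u h=h\cdot u$. Give $\Lambda^mH$ the
invariant form
$\bil{x_1\cdots x_m}{y_1\cdots y_m}=\det(x_i\cdot y_j)$. Every element of
$U$ has a unique {\it primitive} representative, that is, one orthogonal
to $\omega H$. In this way $U$ acquires a non-degenerate skew form. If
$h$ is $a_i$ or $b_i$ and $j\neq i$, the primitive representative of
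$\omega_jh$ is
\begin{equation}\label{primitive}
(\omega_j-\epsilon\omega)h, \quad\text{where } \epsilon = 1/(g-1).
\end{equation}

\begin{lemma}\label{commute}
If $g\ge 4$ and $A$, $B$ are orthogonal subspaces of $H$, then
$[U(A),U(B)]=0$ in $\t(2)$.
\end{lemma}

\begin{proof}
We may suppose that $A$ and $B$ have dimension 3. Such pairs form a
Grassmann bundle over a Grassmannian, which is irreducible. The pairs for
which $A\cap B=0$ and neither space is isotropic form an open subset. By
Witt's theorem, this is the orbit of the pair spanned by $a_1,a_2,b_2$
and by $a_3,a_4,b_4$. So it suffices to treat that pair. Its members lie
in the homology of the two sides of a separating curve. The Torelli
groups of the two sides commute, so the result follows from
(\ref{johnson}).
\end{proof}

\begin{proposition}\label{upper}
Each of $V(2\lambda_2)$ and $V(0)$ occurs at most once in $\Lambda^2U$,
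and no other irreducible module occurs in $\t(2)$.
\end{proposition}

\begin{proof}
Let $v=a_1a_2a_3$ be the highest weight vector of $U$. Given an
equivariant map $\beta:\Lambda^2U\to V(\mu)$, let $\phi(y)$ be the
coefficient of the highest weight vector in $\beta(v\wedge y)$. This
coefficient vanishes on the image of every negative root vector, and
$v\otimes U$ generates $U\otimes U$ under the negative root vectors. So
$\phi$ determines $\beta$. Moreover, $\phi\circ e=0$ for each negative
root vector $e$ that kills $v$.

The functional $\phi$ is supported on the monomials $y$ of weight
$\mu-\lambda_3$. Since $\mu$ is dominant, the possibilities are as
follows; those with an index greater than $g$ are to be omitted.
$$
\begin{array}{c|l|l}
& y & \mu \\ \hline
\text{(a)} & a_1a_2b_3,\ \ b_1b_2b_3 & 2\lambda_2,\ \ 0 \\
\text{(b)} & a_1a_2a_3,\ \ a_1a_2a_4,\ \ a_1a_4a_5,\ \ a_4a_5a_6 &
2\lambda_3,\ \ \lambda_2+\lambda_4,\ \ \lambda_1+\lambda_5,\ \ \lambda_6 \\
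\text{(c)} & a_1b_2b_3 & 2\lambda_1 \\
\text{(d)} & \omega_ja_1,\ \ \omega_ja_4 &
\lambda_1+\lambda_3,\ \ \lambda_4 \\
\text{(e)} & \omega_jb_3 & \lambda_2
\end{array}
$$
In case (a) there is just one monomial of each weight, which proves the
first assertion. In the other cases we must show that $\beta=0$ if
$\beta$ factors through $\t(2)$.

In case (b), either $y=v$, or $[v,y]=0$ by (\ref{commute}).

For case (c), let $r_i\in Sp_g$ take $a_i$ to $b_i$ and $b_i$ to $-a_i$,
and fix the other basis vectors. Then $r_2r_3$ interchanges $v$ and $y$,
and fixes the highest weight vector $a_1^2$ of $V(2\lambda_1)=S^2H$. So
$\phi(y)=-\phi(y)$.

In cases (d) and (e), write $y=\omega_jh$, where $j$ ranges over the
indices other than that of $h$. Suppose that $i<j$ are two such indices,
both $\le 3$ or both $\ge 4$. The negative root vector
$e: a_i\mapsto a_j,\ b_j\mapsto -b_i$ kills $v$, and
$e(a_ib_jh)=(\omega_j-\omega_i)h$. So $\phi(\omega_jh)$ takes one value
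$c'$ for $j\le 3$, and one value $c''$ for $j\ge 4$. Since
$\sum_j\omega_jh=0$ in $U$, the map $\beta$ is determined by $c''$, and
is zero if there is no such index $j\ge 4$. In case (d), $c''=0$ by
(\ref{commute}).

In case (e), we have shown that the space of all equivariant maps
$\Lambda^2U\to V(\lambda_2)$ is zero when $g=3$, and has dimension at
most 1 when $g\ge 4$. So it suffices to find, when $g\ge 4$, one such map
that does not factor through $\t(2)$. For primitive $x$ and $y$, take the
skew form
$$
(u,u')\mapsto
\bil{\iota_ux}{\iota_{u'}y}-\bil{\iota_{u'}x}{\iota_uy}
$$
on $H$, modulo the intersection form. Let
$x=(\omega_3-\epsilon\omega)a_1$ and $y=(\omega_4-\epsilon\omega)a_2$.
Then $[x,y]=0$ by (\ref{commute}). On the other hand,
$$
\bil{\iota_{b_1}x}{\iota_{b_2}y}
= -2\epsilon+(g-2)\epsilon^2 = -g\epsilon^2, \qquad
\bil{\iota_{b_2}x}{\iota_{b_1}y}
= \bil{\epsilon a_1b_2}{\epsilon a_2b_1} = \epsilon^2.
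$$
So our form takes the non-zero value $-(g+1)\epsilon^2$ on $(b_1,b_2)$,
where the intersection form vanishes.
\end{proof}

It remains to show that both modules survive in $\t(2)$.

\begin{lemma}\label{nonzero}
The space $\t(3)$ is non-zero.
\end{lemma}

\begin{proof}
View $S$ as the boundary of a boundary connected sum of $g$ solid tori,
with free fundamental group $\langle x_1,\dots,x_g\rangle$. Let $w$ be a
word in $x_2,\dots,x_g$. Sliding the first solid torus around a loop that
represents $w$ gives an element of $T$ which extends over the handlebody,
conjugates $x_1$ by $w$, and fixes the other $x_i$. Taking commutators,
we find an element $\gamma$ of $L^3T$ that acts in this way with
$w=[x_2,[x_2,x_3]]$.

If $\t(3)=0$, then $L^3\t=0$, and $\gamma$ is trivial in every unipotent
representation of $T$. It therefore acts as an inner automorphism on
$\p/L^5\p$, and so also on the quotient $\L(X_1,\dots,X_g)/L^5$, where
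$X_i=\log x_i$. But an inner automorphism of this free nilpotent Lie
algebra that fixes $X_2$ and $X_3$ is trivial, whereas $\gamma$ moves
$X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
For $g\ge 3$, the space $H^2(\Gamma,\Q)$ is one dimensional
\cite{harer,ks}. It is spanned by the signature class, which is pulled
back from $Sp_g(\Z)$ \cite{meyer}. So the class
$\bil kk\in H^2(\Gamma,\Q)$ restricts to zero on $T$. This means that
$\tau$ lifts to the Heisenberg group whose Lie algebra is $U\oplus\Q$
with bracket $\bil xy$. Hence $V(0)$ occurs in $\t(2)$.

If $V(2\lambda_2)$ did not occur, then by (\ref{upper}) we would have
$\t(2)=\Q z$ and $[x,y]=\bil xy z$. Given $w\in U$, choose $x$ and $y$
orthogonal to $w$ with $\bil xy=1$. The Jacobi identity gives $[z,w]=0$.
So $\t(3)=0$, contrary to (\ref{nonzero}). The result now follows from
(\ref{upper}).
\end{proof}

\section{The Presentation of $\t_g$}
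\label{presentation_sec}

Theorems~\ref{structure} and \ref{quadratic} give the first two
assertions of Theorem~\ref{main}. In this section we prove the third, by
showing that the cubic relations are redundant when $g\ge 5$. The reason
is that $Z$ and $\sbar$ both come from a subsurface of genus 3.

Let $z$ span the copy of $V(0)$ in $\t(2)$. Let $S'$ be the subsurface
with connected boundary that carries the first three handles, and $H'$
its first homology.

\begin{lemma}\label{center}
The element $z$ lies in $[U(H'),U(H')]$.
\end{lemma}

\begin{proof}
For $x,y\in\Lambda^3H$, consider the function
$$
Q(x\wedge y) : (u,u')\mapsto
(\iota_{u'}\iota_ux)\cdot(\iota_{u'}\iota_uy)
$$
on the set of pairs of vectors with $u\cdot u'=0$. It vanishes when
$x\in\omega H$, because then the first factor lies in the span of $u$ and
$u'$, to which the second is orthogonal. So $Q$ is an equivariant linear
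map on $\Lambda^2U$. To evaluate it, set
$$
\{pq\}=(p\cdot u)(q\cdot u')-(q\cdot u)(p\cdot u'),
$$
so that
$$
\iota_{u'}\iota_u(x_1x_2x_3)
= \{x_1x_2\}x_3+\{x_2x_3\}x_1+\{x_3x_1\}x_2 .
$$
We find that $Q(a_1a_2a_3\wedge a_1a_2b_3)=\{a_1a_2\}^2$, a non-zero
highest weight vector of weight $2\lambda_2$. By (\ref{quadratic}), the
bracket therefore maps $\ker Q$ into $\Q z$.

With $r_i$ as in the proof of (\ref{upper}), consider the element
$$
\xi = (1+r_1+r_2+r_3)(a_1a_2a_3\wedge b_1b_2b_3)
- 2\sum \omega_ia_m\wedge\omega_jb_m
$$
of $\Lambda^2U(H')$. Here and below, the sum is over the cyclic
permutations $(i,j,m)$ of $(1,2,3)$. We have
$$
Q(a_1a_2a_3\wedge b_1b_2b_3)=\sum\{a_ia_j\}\{b_ib_j\}, \qquad
Q(\omega_ia_m\wedge\omega_jb_m)=\{a_ib_i\}\{a_jb_j\}.
$$
Hence
$$
Q(\xi) = 2\sum\big(\{a_ia_j\}\{b_ib_j\}-\{a_ib_j\}\{b_ia_j\}
-\{a_ib_i\}\{a_jb_j\}\big),
$$
and each summand is zero by the Pl\"ucker relation. By (\ref{primitive}),
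the skew form of $U$ takes the value $4+6\epsilon\neq 0$ on $\xi$. So the
image of $\xi$ in $\t(2)$ is a non-zero multiple of $z$.
\end{proof}

\begin{proposition}\label{redundant}
If $g\ge 5$, the relations (\ref{cubic}) hold in $\a=\L(U)/(R)$.
\end{proposition}

\begin{proof}
All brackets are taken in $\a$. By (\ref{commute}), the non-zero element
$y=\omega_4a_5$ of $U$ commutes with $U(H')$, and therefore with
$[U(H'),U(H')]$.

By (\ref{center}), $[z,y]=0$. The elements of $U$ that commute with $z$
form a submodule, so $[z,U]=0$. In particular, $z\in Z$. But $Z$ is a
proper submodule of $\t(2)$ by (\ref{nonzero}). So $Z=\Q z$, and the
first relation holds.

Since genus one twists are conjugate up to inversion, it suffices to
prove the second relation for the twist $\sigma$ about the first handle.
By (\ref{johnson}), a power of $\sigma$ is a product of commutators in
the Torelli group of $S'$. So $\sbar\in[U(H'),U(H')]$, and $[\sbar,y]=0$.
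The mapping classes supported off the first handle fix $\sbar$, and their
image is Zariski dense in $Sp(P_\sigma^\perp)$. Thus $\sbar$ commutes
with the $Sp(P_\sigma^\perp)$ orbit of $y$. This orbit spans
$U(P_\sigma^\perp)$, because the non-isotropic 3-planes form a single
dense orbit in the Grassmannian of $P_\sigma^\perp$.
\end{proof}

When $g\ge 5$ we conclude that $\Gr\t_g=\q=\L(U)/(R_g)$. This completes
the proof of Theorem~\ref{main}. \qed

\end{document}
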